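\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PMC}{\textsc{PMC}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\Ball}{B_{\mathrm{all}}}
\newcommand{\Brail}{B_{\mathrm{rail}}}
\newcommand{\Bopen}{B_{\mathrm{open}}}

\title{Which face lengths make Barnette graphs hard to cut perfectly?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textsc{Perfect Matching Cut} asks for a bipartition of a graph whose crossing edges form a perfect matching. It is NP-complete in Barnette graphs, that is, in 3-connected cubic bipartite planar graphs [Bonnet, Chakraborty \& Duron, TCS '24]. We show that it stays NP-complete in Barnette graphs that are cyclically 4-edge-connected and have all faces of length at most~8. Both numbers are optimal: no Barnette graph is cyclically 5-edge-connected, and we solve the problem in quadratic time in cubic plane graphs with faces of length at most~7. More generally, we determine the complexity in Barnette graphs for every set of allowed face lengths.
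\end{abstract}

\section{Introduction}

A \emph{perfect matching cut} of a graph is a perfect matching that consists of all the edges between the two parts of some vertex bipartition. Heggernes and Telle~\cite{HT} proved that deciding its existence, the problem \textsc{Perfect Matching Cut} (\PMC), is NP-complete. Le and Telle~\cite{LT} extended this to subcubic bipartite graphs of large girth; see~\cite{LLPR} for an overview of related problems. Bonnet, Chakraborty and Duron~\cite{BCD} then reached the \emph{Barnette graphs}, which are the 3-connected cubic bipartite planar graphs. To our knowledge, theirs is the strongest hardness result for cubic planar inputs.

In a plane graph, a perfect matching is a cutset exactly when it has an even number of edges on each face. The reduction of~\cite{BCD} gives no bound on the lengths of the faces, so these parity constraints may involve arbitrarily many edges. It is natural to ask whether long faces, or nontrivial 3-edge-cuts, are needed for hardness. A comparable question was studied for \textsc{Distance-2 4-Coloring} by Feder, Hell and Subi~\cite{FHS}. That problem is polynomial in cubic plane graphs with faces of length at most~6, and they remark that it is NP-complete in Barnette graphs with faces of length at most~44. For \PMC{} we find the exact threshold.

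\begin{theorem}\label{thm:threshold}
\PMC{} is NP-complete in cyclically 4-edge-connected Barnette graphs whose faces have length at most~$8$. It can be solved in time $O(N^2)$ in connected $N$-vertex cubic plane graphs whose faces have length at most~$7$.
\end{theorem}

The connectivity cannot be raised, since every Barnette graph has a face of length~4, and the four edges leaving that face separate two cycles.

The largest face length is not the only relevant parameter. For instance, the problem is trivial when all faces have length 4 or~8. Our main result treats every possible restriction on the face lengths.

\begin{theorem}\label{thm:dichotomy}
Let $\cL$ be a set of even integers, all at least~$4$. Consider \PMC{} in $N$-vertex Barnette graphs whose face lengths all belong to~$\cL$.
\begin{enumerate}
\item Suppose that $\cL$ contains $4$, a number that is at least $8$, and a number not divisible by~$4$ (the last two may coincide). Then the problem is NP-complete, even in cyclically 4-edge-connected graphs. In those graphs it has no $2^{o(\sqrt N)}$-time algorithm, unless the Exponential-Time Hypothesis (ETH) fails.
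\item In all other cases, the problem can be solved in time $O(N^2)$.
\end{enumerate}
\end{theorem}

The ETH bound is tight, because planar instances can be solved in time $2^{O(\sqrt N)}$~\cite{BCD}. Theorem~\ref{thm:dichotomy} also holds for Schaefer's \textsc{2-Colorable Perfect Matching}~\cite{Sch}, in which every vertex must have exactly one neighbor of its own color. Indeed, in a bipartite graph, switching the colors on one side turns one problem into the other. For a direct proof that Schaefer's problem is hard in 2-connected cubic planar graphs, see~\cite{DKP}.

\medskip
\noindent\textbf{Outline of the proof.}
If no face is longer than 7, a solution is determined by any face that it avoids. This gives the algorithm.

For hardness, the minimal sets $\cL$ are $\{4,6,k\}$ with $k\in\{8,12,16,\dots\}$ and $\{4,k\}$ with $k\in\{10,14,18,\dots\}$. Joining gadgets by wires would leave long faces between the wires. We instead tile the whole sphere by a \emph{wall} of small \emph{bricks}, in which all face lengths can be read off locally. Most bricks are ladders. A ladder carries two bits, and either exchanges them or not, depending on its length. A few ladders are replaced by special bricks, which impose constraints on the passing bits without changing the face pattern. When $4$ divides $k$, the wall is a crossbar of two families of strands. Otherwise, some ladders must have a length at which they do not exchange their bits, and we route the bits with a periodic permutation network.

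Several local ingredients come from earlier work. The use of a cube for clauses is due to Le and Telle~\cite{LT}. So is, implicitly, the fact that subdividing an edge four times preserves the problem; see also~\cite{FLPR}. The use of 4-cycles as crossings is taken from~\cite{BCD}. The chamfered cube, which replaces the cube when $k\equiv 2\pmod 4$, serves as a gadget for distance-2 coloring in~\cite{FHS}.

\section{Preliminaries}

Graphs are simple, unless called multigraphs. A \emph{cutset} is the set of edges between the two parts of a bipartition of the vertices into nonempty sets. A coloring $s\colon V(G)\to\{0,1\}$ is \emph{valid} if every vertex has exactly one neighbor of the other color. The perfect matching cuts are the sets of bichromatic edges of valid colorings, and we use the two notions interchangeably. We write $\bar x=1-x$. A \emph{square} is a face of length~4.

\begin{lemma}[{\cite[Section 3.1]{BCD}}]\label{lem:parity}
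A perfect matching is a cutset if and only if it has an even number of edges on every cycle. In a 2-connected plane graph, it suffices to check the cycles bounding the bounded faces.
\end{lemma}

A cubic graph is \emph{solid} if every cutset with at most three edges consists of the three edges at one vertex. A solid graph is 3-edge-connected, and hence 3-connected. It is also \emph{cyclically 4-edge-connected}: no cutset with at most three edges has a cycle on both sides.

We reduce from \textsc{Monotone Not-All-Equal 3-SAT}. An instance $I$ has $\nu$ variables and $\mu\ge1$ clauses, each a triple of variables. An assignment $\xi$ satisfies the clause $(i_1,i_2,i_3)$ if $\xi_{i_1}+\xi_{i_2}+\xi_{i_3}\in\{1,2\}$. This problem is NP-complete~\cite{Sch}. By the Sparsification Lemma~\cite{IPZ} and the standard linear reduction from \textsc{3-SAT}, it has no $2^{o(\nu+\mu)}$-time algorithm under the ETH.

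\section{The tractable cases}

\begin{lemma}\label{lem:seven}
\PMC{} can be solved in time $O(N^2)$ in connected $N$-vertex cubic plane graphs with faces of length at most~$7$.
\end{lemma}
\begin{proof}
A face incident with a bridge would have length at least $3+3+2$. So the input $G$ is 2-connected, and its faces are bounded by cycles. Suppose that $M$ is a perfect matching cut. Each face contains 0 or 2 edges of $M$. These numbers add up to $N$ over the $N/2+2$ faces, so some face $F$ contains none.

For each candidate $F$, label the edges of $F$ \emph{out}, and apply the following rules to unlabeled edges for as long as possible.
\begin{enumerate}
\item If two edges at a vertex are out, label the third one \emph{in}.
\item If two edges of a face are in, label its other edges out.
\end{enumerate}
Accept if the edges labeled in form a perfect matching cut. This takes linear time for each $F$.

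If $F$ avoids $M$, all labels agree with $M$. We show that every cycle of the 2-factor $G-M$ gets labeled, after which the first rule has found all of $M$. The boundary of $F$ is such a cycle, and no edge of $M$ has both ends on one such cycle. As $G$ is connected, it suffices to consider a labeled cycle $C$ and a cycle $C'$ joined to it by an edge of $M$. All edges of $M$ incident with $C$ are labeled in.

Call a face \emph{good} if it contains an edge of $M$ between $C$ and $C'$. A good face consists of two such edges, a path of $C$ and a path of $C'$. The second rule therefore labels its path in $C'$. Now let $xy,yz$ be consecutive edges of $C'$, with $xy$ on a good face. If $yz$ is not on that face, then the edge of $M$ at $y$ is. That edge then joins $C'$ to $C$, and it shares a face with $yz$. In both cases $yz$ is on a good face. Hence all of $C'$ is labeled.
\end{proof}

The next observation is also a consequence of results in~\cite[Section 2]{FHS}.

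\begin{lemma}\label{lem:four}
A Barnette graph in which every face length is divisible by $4$ has a perfect matching cut.
\end{lemma}
\begin{proof}
The faces of a Barnette graph have a proper 3-coloring~\cite{Ore}. The edges lying on no face of the first color form a perfect matching. It contains no edge of a face of the first color, and half of the edges of any other face. Apply Lemma~\ref{lem:parity}.
\end{proof}

\section{Proof of Theorems~\ref{thm:threshold} and~\ref{thm:dichotomy}}

Fix an even integer $k=2m\ge 8$, and set
\[
\cL_k=\{4,6,k\}\ \text{ if $m$ is even},\qquad \cL_k=\{4,k\}\ \text{ if $m$ is odd}.
\]
From an instance $I$, we shall build in polynomial time a solid Barnette graph $G(I)$ with $O((\nu+\mu)^2)$ vertices and face lengths in $\cL_k$, which has a perfect matching cut if and only if $I$ is satisfiable.

\subsection{Preparatory lemmas}

The \emph{twist} $T_t$ of \emph{weight} $t\ge1$ is the ladder formed by two \emph{rails} $\ell_1\cdots\ell_{2t}$ and $r_1\cdots r_{2t}$ and by the $2t$ \emph{rungs} $\ell_ir_i$. Its \emph{ports} are $\ell_1,r_1$ at the top and $\ell_{2t},r_{2t}$ at the bottom. When a twist is an induced subgraph of a subcubic graph, each port has at most one \emph{outgoing} edge, that is, an edge leaving the twist.

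\begin{lemma}\label{lem:twist}
In a perfect matching cut $M$ of a subcubic graph, an induced twist $T_t$ is in one of three states.
\begin{itemize}
\item \emph{Rung state:} all rungs are in $M$.
\item \emph{Rail state:} all edges $\ell_{2i-1}\ell_{2i}$ and $r_{2i-1}r_{2i}$ are in $M$; this makes $t$ edges per rail.
\item \emph{Open state:} four outgoing edges and all edges $\ell_{2i}\ell_{2i+1}$ and $r_{2i}r_{2i+1}$ are in $M$; this makes $t-1$ edges per rail.
\end{itemize}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:parity}, two opposite edges of a 4-cycle are both in $M$ or both outside $M$. So $M$ contains all the rungs or none. In the latter case, each rail together with its outgoing edges is an alternating path, and the two rails agree.
\end{proof}

In particular, two twists joined by an edge are both open or both not open.

\begin{lemma}\label{lem:hook}
Let $X$ and $Y$ be disjoint induced twists, with $Y$ of even weight. Suppose that two edges join the ends of a rail of $Y$ to the ends of the first or last rung of $X$. Then $X$ is in the rail state in every perfect matching cut.
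\end{lemma}
\begin{proof}
Let $t$ be the weight of $Y$. Consider the cycle formed by the rail, the two edges and the rung. If $X$ and $Y$ were open, it would contain $(t-1)+2$ matching edges, an odd number. So neither is open, and the rail contains $0$ or $t$ matching edges. By parity, the rung is not in the matching.
\end{proof}

\begin{lemma}\label{lem:expand}
Let $\Gamma$ be a loopless 4-regular 4-edge-connected multigraph. Replace each vertex by a twist, attaching one incident edge to each port. The resulting graph is solid.
\end{lemma}
\begin{proof}
Take a cutset with at most three edges. It splits some twist $T$, since $\Gamma$ is 4-edge-connected. It then has at least two edges in $T$, and at most one elsewhere, so it splits no other twist.

Let $v$ be the vertex replaced by $T$. No cutset of $\Gamma-v$ has fewer than two edges, since we could add $v$ to the side receiving at least two of its four edges. Hence all the other twists lie on one side, and the opposite side $U$ is contained in $T$. Each rail that meets $U$, extended by its outgoing edges, is cut at least twice. So $U$ meets only one rail, and the cutset has at least $2+|U|$ edges. Thus $|U|=1$.
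\end{proof}

Let $e,e'$ be disjoint edges of a graph $G$, and let $f,f'$ be disjoint edges of another graph~$B$. To \emph{graft} $B$ on $e,e'$, delete these four edges and add four \emph{links}, which match the ends of $e$ to those of $f$, and the ends of $e'$ to those of $f'$.

\begin{lemma}\label{lem:graft}
Grafting a solid graph on a solid graph gives a solid graph.
\end{lemma}
\begin{proof}
The graph $G_1=G-\{e,e'\}$ is 2-edge-connected. Otherwise $G$ would have a cutset with at most three edges, necessarily containing the disjoint edges $e$ and $e'$. Likewise, $G_2=B-\{f,f'\}$ is 2-edge-connected. So a cutset of the new graph with at most three edges splits exactly one of $G_1,G_2$, say $G_1$.

Let $U\subsetneq V(G_1)$ be the side avoiding $G_2$. If $e$ or $e'$ leaves $U$ in $G$, then so does one of the corresponding links. Hence at most three edges leave $U$ in $G$, and $U$ is a single vertex or all of $G$ but one vertex. In the second case, at least three links and two edges of $G_1$ would be cut.
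\end{proof}

Let $S=p_1p_2q_2q_1$ be a square of a solid plane graph, with two marked opposite edges $f=p_1p_2$ and $f'=q_1q_2$. We view $S$ as a twist $T_1$ with rails $f,f'$. The two other faces containing $f$ or $f'$ are its \emph{flanks}. To \emph{stretch} $S$, subdivide $f$ and $f'$ four times each and add four rungs, so that $T_1$ becomes $T_3$. This is a graft of the cube, so the graph stays solid. Each flank gains four edges, and all new faces are squares.

In each of their three states, $T_1$ and $T_3$ behave identically on the outgoing edges, and their rails contain numbers of matching edges of the same parity. So stretching gives a bijection between perfect matching cuts, which keeps the colors of the old vertices. The first square of $T_3$ is in the same state as $S$ was. After stretching, we call this square~$S$.

\subsection{Gadgets}

A \emph{bulb} is a solid plane graph with a square $S$ marked as above, such that both flanks have length $k-4$ and all other faces have length in $\cL_k$. A bulb \emph{allows} a state if $S$ is in that state in some perfect matching cut.

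Let $D(t,t')$ be the plane graph formed by two twists $T_t,T_{t'}$ and four edges joining them crosswise: the ends of the first and last rungs of each twist are joined to the ends of the two rails of the other. It is solid by Lemma~\ref{lem:expand}. Besides the squares of the twists, it has two faces of length $2t+2$ and two of length $2t'+2$.

\begin{lemma}\label{lem:bulbs}
There is a bulb $\Ball$ allowing all three states. If $m$ is even, there are also bulbs $\Brail$ and $\Bopen$ allowing exactly the rail state and exactly the open state, respectively.
\end{lemma}
\begin{proof}
First let $m$ be even. We give three graphs with faces of length 4 or 6 in which both flanks are squares. They are solid by Lemma~\ref{lem:expand}, and stretching $S$ exactly $(k-8)/4$ times turns them into bulbs.
\begin{itemize}
\item For $\Ball$, take the cube. Its three classes of parallel edges are perfect matching cuts, and they give the three states.
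\item For $\Brail$, take the hexagonal prism, with $f,f'$ two consecutive edges between the hexagons. A perfect matching cut contains all six edges between the hexagons or none. In the second case it would have three edges on each hexagon. So these six edges form the only solution.
\item For $\Bopen$, take $D(2,2)$. Let $S$ be the middle square of one twist, and let $f,f'$ be the two rungs of that twist on $S$. By Lemma~\ref{lem:hook}, both twists must be in the rail state, and this is a solution by Lemma~\ref{lem:parity}. It contains the four edges leaving~$S$.
\end{itemize}

Now let $m$ be odd. Cut each face of the octahedron $|x_1|+|x_2|+|x_3|=2$ into four triangles at the midpoints of its edges. The resulting triangulation is simple and all its 3-cycles are faces. So its dual, the \emph{chamfered cube}, is solid. The dual has six squares, corresponding to the points $\pm2\mathbf e_i$, and twelve hexagons, corresponding to the points $\pm\mathbf e_i\pm\mathbf e_j$.

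For each $i$, consider the edges of the triangulation along which $x_i$ is constant. Every triangle has exactly one, and every vertex is incident with zero or two. So their duals form a perfect matching cut. These three matchings partition the edges, and hence put any square in its three states.

Mark the square $\varepsilon2\mathbf e_i$, where $\varepsilon=\pm1$, so that its flanks are the hexagons $\varepsilon\mathbf e_i\pm\mathbf e_{i+1}$ (indices modulo~3). Each hexagon is then a flank of exactly one square. Stretch one square $S$ exactly $(k-10)/4$ times, and each of the other five $(k-6)/4$ times.
\end{proof}

A \emph{brick} is one of the following plane graphs; see Figure~\ref{fig:bricks}. Its vertices of degree 2 are its \emph{ports}. They are divided into top and bottom ports, listed from left to right.
\begin{itemize}
\item A twist $T_t$, of weight $t$.
\item For odd $m$, the \emph{lock}, of weight 2. Take $D(m-3,m-1)$, and let $S$ be the square between the second and third rungs of $T_{m-3}$, with $f,f'$ on the rails. This is a bulb. Graft it on the rungs $\ell_2r_2,\ell_3r_3$ of a twist $T_2$, using the links $\ell_2p_1,r_2p_2,\ell_3q_1,r_3q_2$. The ports are those of $T_2$.
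\item Two kinds of \emph{wide} bricks. Draw a bulb $B$ with $S$ as its outer face, and subdivide $f$ and $f'$ into paths $p_1a_1a_2a_3a_4p_2$ and $q_1b_1b_2b_3b_4q_2$.
\begin{itemize}
\item For even $m$, the \emph{crossing brick} of $B$ has top ports $a_2,a_1,b_1,b_2$, bottom ports $a_3,a_4,b_4,b_3$, and weight~1.
\item For odd $m$, the \emph{reflecting brick} has $B=\Ball$, top ports $a_1,a_2,a_3,a_4$, bottom ports $b_1,b_2,b_3,b_4$, and weight~2.
\end{itemize}
Equivalently, a wide brick is obtained by grafting $B$ on the edges $a_1a_4,b_1b_4$ of two 4-cycles $a_1a_2a_3a_4$ and $b_1b_2b_3b_4$.
\end{itemize}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.75,every node/.style={font=\scriptsize}]
\begin{scope}
\draw (0,-0.4)--(0,3.4) (1,-0.4)--(1,3.4);
\foreach \y in {0,1,2,3}{\draw (0,\y)--(1,\y);\fill (0,\y) circle(2pt);\fill (1,\y) circle(2pt);}
\node at (0.5,-0.9){$T_2$};
\end{scope}
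\begin{scope}[xshift=2.6cm]
\fill[gray!30] (0.7,1) rectangle (2.1,2);
\draw (0,-0.4)--(0,3.4) (2.8,-0.4)--(2.8,3.4) (0,0)--(2.8,0) (0,3)--(2.8,3);
\draw (0,2)--(0.7,2)--(0.7,1)--(0,1) (2.8,2)--(2.1,2)--(2.1,1)--(2.8,1);
\foreach \y in {0,1,2,3}{\fill (0,\y) circle(2pt);\fill (2.8,\y) circle(2pt);}
\foreach \y in {1,2}{\fill (0.7,\y) circle(2pt);\fill (2.1,\y) circle(2pt);}
\node[above] at (0.7,2){$p_1$};\node[above] at (2.1,2){$p_2$};
\node[below] at (0.7,1){$q_1$};\node[below] at (2.1,1){$q_2$};
\node at (1.4,-0.9){lock};
\end{scope}
\begin{scope}[xshift=7.2cm]
\fill[gray!30] (1.8,0.7) rectangle (2.7,2.3);
\draw (0,0.7) rectangle (4.5,2.3);
\foreach \x/\t/\b in {0/a_2/a_3,0.9/a_1/a_4,1.8/p_1/p_2,2.7/q_1/q_2,3.6/b_1/b_4,4.5/b_2/b_3}{
\fill (\x,2.3) circle(2pt);\fill (\x,0.7) circle(2pt);
\node[above left=-2pt] at (\x,2.3){$\t$};\node[below left=-2pt] at (\x,0.7){$\b$};}
\foreach \x in {0,0.9,3.6,4.5}{\draw (\x,2.3)--(\x,3.4) (\x,0.7)--(\x,-0.4);}
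\node at (2.25,-0.9){crossing brick};
\end{scope}
\begin{scope}[xshift=13.6cm]
\fill[gray!30] (0,1) rectangle (2.7,2);
\draw (0,0) rectangle (2.7,3);
\foreach \x/\j in {0/1,0.9/2,1.8/3,2.7/4}{
\fill (\x,3) circle(2pt);\fill (\x,0) circle(2pt);
\draw (\x,3)--(\x,3.4) (\x,0)--(\x,-0.4);
\node[above left=-2pt] at (\x,3){$a_{\j}$};\node[below left=-2pt] at (\x,0){$b_{\j}$};}
\foreach \y in {1,2}{\fill (0,\y) circle(2pt);\fill (2.7,\y) circle(2pt);}
\node[left] at (0,2){$p_1$};\node[right] at (2.7,2){$p_2$};
\node[left] at (0,1){$q_1$};\node[right] at (2.7,1){$q_2$};
\node at (1.35,-0.9){reflecting brick};
\end{scope}
\end{tikzpicture}
\caption{The bricks, with a half-edge at each port. A gray area stands for a bulb minus $f$ and $f'$.}
\label{fig:bricks}
\end{figure}

Every bounded face of a brick has length in $\cL_k$. Indeed, each flank gains four vertices, and the two other new faces of a lock are squares. The left and right sides of a brick of weight $t$ are paths with $2t$ vertices. At the top and at the bottom, the first two ports are adjacent, and so are the last two.

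Given a valid coloring of a brick, add $(0,1)$ or $(0,1,0,1)$ modulo 2 to the colors of its top ports, and do the same for its bottom ports. We say that the brick \emph{admits} the resulting \emph{top and bottom values}. Exchanging the two colors shows that admissibility is preserved by complementing all values.

\begin{lemma}\label{lem:bricks}
The bricks admit exactly the following values.
\begin{enumerate}
\item The twist $T_t$ admits any top values $(x_1,x_2)$. The bottom values are $(x_2,x_1)$ if $t$ is odd, and $(x_1,x_2)$ if $t$ is even.
\item The lock behaves like $T_2$, with the additional constraint $x_1\ne x_2$.
\item A crossing brick has top values $(x_1,x_2,x_3,x_4)$ and bottom values $(x_2,x_1,x_4,x_3)$, subject to
\[
\begin{array}{ll}
x_1=x_2\ne x_3=x_4&\text{for }\Bopen,\\
x_1=x_3\ne x_2=x_4&\text{for }\Brail,\\
x_1-x_2=x_3-x_4\ \text{(in $\Z$)}&\text{for }\Ball.
\end{array}
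\]
\item The reflecting brick has top values $(\alpha,\beta,\bar\alpha,\bar\beta)$ and bottom values $(\gamma,\delta,\bar\gamma,\bar\delta)$, subject to $\alpha-\beta=\gamma-\delta$ in $\Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) In the rung state, all four values are equal. In the rail state, $x_1\ne x_2$ and the color changes $t$ times along each rail.

(2) Deleting $f,f'$ cuts $T_{m-3}$ into two twists $T_1$ and $T_{m-4}$, whose rungs include $p_1q_1$ and $p_2q_2$. Lemma~\ref{lem:hook}, with $Y=T_{m-1}$, puts both in the rail state. So the matching avoids $p_1q_1$, $p_2q_2$ and the four links. By parity on the two new squares, it avoids $\ell_2\ell_3$ and $r_2r_3$. It therefore contains $\ell_1\ell_2,\ell_3\ell_4,r_1r_2,r_3r_4$, as in the rail state of $T_2$.

Conversely, take these four edges and put $T_1,T_{m-4},T_{m-1}$ in the rail state. Each square contains 0 or 2 matching edges, and each of the four bounded faces of length $k$ contains $m-1$. So we have a perfect matching cut of the lock.

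(3) and (4). In a valid coloring, the two neighbors of a vertex of degree 2 have different colors. Thus, if $p_2,p_1,q_2,q_1$ have colors $\alpha,\beta,\gamma,\delta$, then
\[
s(a_1,a_2,a_3,a_4)=(\alpha,\bar\beta,\bar\alpha,\beta),\qquad
s(b_1,b_2,b_3,b_4)=(\gamma,\bar\delta,\bar\gamma,\delta).
\]
Each of $p_1,p_2,q_1,q_2$ sees the same colors as it would in $B$. So the valid colorings of the brick correspond bijectively to those of $B$. The three states of $S$ are
\[
\alpha=\beta=\gamma=\delta\ \text{(open)},\qquad
\alpha=\gamma\ne\beta=\delta\ \text{(rail)},\qquad
\alpha=\beta\ne\gamma=\delta\ \text{(rung)}.
\]
Together they give the six solutions of $\alpha-\beta=\gamma-\delta$, which proves (4). The crossing brick has top values $(\bar\beta,\bar\alpha,\gamma,\delta)$ and bottom values $(\bar\alpha,\bar\beta,\delta,\gamma)$. The three states become $x_1=x_2\neq x_3=x_4$, $x_1=x_3\ne x_2=x_4$ and $x_1=x_2=x_3=x_4$, which proves (3).
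\end{proof}

\subsection{Walls are Barnette}

Let $n\ge3$ be odd and $H\geq 2$ be even. A \emph{wall} consists of rows $0,\dots,H$ of bricks, placed on a cylinder closed by two discs. Around the cylinder there are $4n$ \emph{positions}, indexed by $\Z_{4n}$.

For $0<r<H$, the \emph{inner row} $r$ is divided into the \emph{slots} $\{i,i+1\}$ with $i\equiv r\pmod 2$. It is filled with bricks. A wide brick takes two consecutive slots, and any other brick takes one. The row thus has one top port and one bottom port at each position.

Row $0$ is a \emph{fold}, drawn in the upper disc. It is a line of $n$ twists $T_1,T_{m-3},T_1,\dots,T_{m-3},T_1$, numbered $j=0,\dots,n-1$. Twist $j$ has its bottom ports at positions $2j,2j+1$ and its top ports at positions $-2j-1,-2j-2$, in this order. Row $H$ is the mirror image of this fold, drawn in the lower disc.

For $0\le r<H$, \emph{layer} $r$ consists of $4n$ edges called \emph{connectors}, one at each position. They join the facing ports of rows $r$ and $r+1$. A row is \emph{special} if it contains a brick other than a twist. We require the following.
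\begin{itemize}
\item[(W1)] In an inner row, the weights of any two consecutive bricks add up to $m-2$.
\item[(W2)] Every special row contains at least two twists, and is at distance at least 3 from the folds and from the other special rows.
\end{itemize}

\begin{lemma}\label{lem:wall}
Every wall is a solid Barnette graph with face lengths in $\cL_k$.
\end{lemma}
\begin{proof}
A wall is cubic and plane by construction. The faces that are not inside a brick are of three kinds.
\begin{itemize}
\item A face between consecutive bricks of a row, of weights $t$ and $t'$. It contains a side of each brick, and the two adjacent ports of a slot at either end. Its length is $2t+2t'+4=k$, also in the folds.
\item A face between the middle of a wide brick and a twist of a neighboring row. It has length 6 for a crossing brick, and length 4 for a reflecting brick.
\item A face at an end of a fold, between $T_1$ and the slot $\{-1,0\}$ or $\{2n-1,2n\}$. It has length~4.
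\end{itemize}
So all face lengths are in $\cL_k$, and the wall is bipartite.

To prove solidity, undo the grafts: each lock becomes $T_2$, and each wide brick becomes two copies of $T_1$. Contract every twist to a vertex. We get a connected loopless 4-regular multigraph $\Gamma$. By Lemmas~\ref{lem:expand} and~\ref{lem:graft}, it suffices to show that $\Gamma$ is 4-edge-connected.

Each layer is a closed trail in $\Gamma$, since consecutive connectors meet alternately above and below. A cutset has an even number of edges on each closed trail. So a cutset with fewer than four edges lies within one layer $\Lambda$.

By (W2), one of the two rows incident with $\Lambda$ is inner and not special. All its vertices lie on a second layer, which is not cut, so they are on one side $U$. Consider the other row incident with $\Lambda$. A vertex of it with four edges in $\Lambda$ must be in $U$. Its remaining vertices, if any, lie on an uncut layer, and so on a common side. There are at least two of them by (W2), each with two edges in $\Lambda$. Hence they are in $U$ too. The cutset is then empty, a contradiction.
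\end{proof}

\subsection{Perfect matching cuts of a wall}

A \emph{valuation} of a wall gives a bit to each connector, subject to two conditions. First, each brick of an inner row admits the bits at its ports. Second, the bits $(u_i)_{i\in\Z_{4n}}$ of layer $0$ satisfy the following \emph{fold conditions} for $0\le j<n$, and so do the bits of layer $H-1$:
\begin{equation}\label{eq:fold}
\begin{array}{ll}
u_{2j}\ne u_{-2j-2}\ \text{ and }\ u_{2j+1}\ne u_{-2j-1}&\text{if twist $j$ of the fold has odd weight},\\
u_{2j}\ne u_{-2j-1}\ \text{ and }\ u_{2j+1}\ne u_{-2j-2}&\text{if it has even weight}.
\end{array}
\end{equation}

\begin{lemma}\label{lem:valuation}
Suppose that $m$ is odd, or that the wall contains a crossing brick of $\Brail$. Then the wall has a perfect matching cut if and only if it has a valuation.
\end{lemma}
\begin{proof}
We first show that a perfect matching cut $M$ contains no connector. Consider the bricks that are twists. Two consecutive nonspecial rows induce a connected graph. By (W2), the twists therefore induce a connected graph, and every connector is incident with one of them. By Lemma~\ref{lem:twist}, $M$ contains either no connector or all of them. Suppose that it contains all of them, so that all these twists are open.

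If $m$ is odd, take a face between two consecutive twists of a fold. It contains four connectors and $0+(m-4)$ rail edges of $M$, and no other edge of $M$. The total $m$ is odd, a contradiction.

If there is a crossing brick of $\Brail$, all its ports are matched by connectors. So its two subdivided edges are monochromatic paths. The coloring then restricts to a valid coloring of $\Brail$ in which $f$ and $f'$ are monochromatic. This contradicts the choice of $\Brail$.

The valid colorings of the wall are therefore exactly the colorings that are valid on each brick and constant on each connector. Give the connector at position $i$ the bit $s+i \bmod 2$, where $s$ is its color. For a brick of an inner row, these bits are its values, up to complementing all of them. In a fold, the positions $i$ and $-1-i$ have opposite parities. So the bits at the top ports of a twist are complemented relative to those at its bottom ports, and Lemma~\ref{lem:bricks}(1) becomes~\eqref{eq:fold}.
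\end{proof}

\subsection{Reduction when $k$ is divisible by 4}

Here $m$ is even. Number the variables and the clauses of $I$ from 1, and put $K=\max(\nu,\mu)$, $n=60K+11$ and $H=2n$. We use only the twists $T_1$ and $T_{m-3}$, and crossing bricks. All of them exchange the two values in each slot.

For $a,b\in\Z_{2n}$, let \emph{right strand} $a$ consist of the connectors at position $2a+1+r$ in layer $r$, for all $r$. Similarly, let \emph{left strand} $b$ consist of those at position $2b-r$. A valuation is constant along each strand; call its values $\rho_a$ and $\lambda_b$. Since $H=2n$, the conditions~\eqref{eq:fold} say the same thing at both folds, namely
\[
\rho_{-1-a}\ne\rho_a\quad\text{and}\quad\lambda_{-1-b}\ne\lambda_b\qquad\text{for all }a,b.
\]
So the folds leave the bits $\rho_a,\lambda_b$ with $0\le a,b<n$ free, and determine the others from them.

For $0\le a<b\le n-2$, the bits $\rho_a,\lambda_b,\rho_{a+1},\lambda_{b+1}$ enter two consecutive slots of row $b-a$, in this order. We call this pair of slots the \emph{site} $(a,b)$. A crossing brick placed there imposes the constraint of Lemma~\ref{lem:bricks}(3) on these four bits.

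\paragraph{Construction.} Put
\[
P_i=10i,\qquad Q_j=10(K+j),\qquad P'_i=10(2K+i),\qquad Q'_j=10(5K+j).
\]
Place the following crossing bricks. The first line is used for each variable $i$, and the other lines for each clause $j=(i_1,i_2,i_3)$.
\[
\begin{array}{c|c|c}
\text{site}&\text{bulb}&\text{row}\\\hline
(P_i,\ P'_i)&\Bopen&20K\\
(Q_j,\ P'_{i_1}+1)&\Bopen&10(K+i_1-j)+1\\
(Q_j+2,\ P'_{i_2}-1)&\Bopen&10(K+i_2-j)-3\\
(P_{i_3}-1,\ Q'_j)&\Brail&10(5K+j-i_3)+1\\
(Q_j+1,\ Q'_j+1)&\Ball&40K
\end{array}
\]
For each listed site $(a,b)$, also place an identical \emph{twin} brick at the site $(a+5,b+5)$, which is in the same row. The twins are there to make (W1) achievable.

The rows in the second and third lines lie in $[7,20K-9]$, and are congruent to $1$ and $7$ modulo 10, respectively. Those in the fourth line lie in $[40K+11,60K-9]$. So the distances required by (W2) hold, and all listed sites in a given row come from one line of the table. Their first coordinates are thus distinct and congruent modulo 10.

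Once the twins are added, the first slots of consecutive crossing bricks in a row are an odd distance apart, and this distance is at least 5. This also holds cyclically, since the row has $2n$ slots. Each gap therefore has an odd number of slots, and we fill it with $T_{m-3},T_1,\dots,T_1,T_{m-3}$. We fill every other inner row with $T_1$ and $T_{m-3}$ alternately. The result is a wall $G(I)$.

\begin{lemma}\label{lem:even}
$G(I)$ has a perfect matching cut if and only if $I$ is satisfiable.
\end{lemma}
\begin{proof}
We use Lemma~\ref{lem:valuation}. Given a valuation, set $\xi_i=\rho_{P_i}$. The first line of the table gives $\lambda_{P'_i}=\xi_i$ and $\lambda_{P'_i+1}=\bar\xi_i$. For the clause $j=(i_1,i_2,i_3)$, the next three lines give
\[
\rho_{Q_j+1}=\xi_{i_1},\qquad \rho_{Q_j+2}=\bar\xi_{i_2},\qquad\lambda_{Q'_j+1}=\bar\xi_{i_3}.
\]
The last line requires $\rho_{Q_j+1}-\lambda_{Q'_j+1}=\rho_{Q_j+2}-\lambda_{Q'_j+2}$, that is,
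\[
\lambda_{Q'_j+2}=2-\xi_{i_1}-\xi_{i_2}-\xi_{i_3}.
\]
The left side is 0 or 1, so the clause is satisfied.

Conversely, let $\xi$ satisfy $I$. Set
\begin{align*}
(\rho_{P_i-1},\rho_{P_i},\rho_{P_i+1})&=(\xi_i,\xi_i,\bar\xi_i),\\
(\lambda_{P'_i-1},\dots,\lambda_{P'_i+2})&=(\bar\xi_i,\xi_i,\bar\xi_i,\xi_i),\\
(\rho_{Q_j},\dots,\rho_{Q_j+3})&=(\bar\xi_{i_1},\xi_{i_1},\bar\xi_{i_2},\xi_{i_2}),\\
(\lambda_{Q'_j},\lambda_{Q'_j+1},\lambda_{Q'_j+2})&=(\bar\xi_{i_3},\bar\xi_{i_3},2-\xi_{i_1}-\xi_{i_2}-\xi_{i_3}).
\end{align*}
This satisfies all the listed bricks, and involves only indices congruent to $-1,0,1,2$ or $3$ modulo 10. We may therefore copy each of these bits to the index larger by 5, which satisfies the twins. All indices used lie in $[0,n)$. Choose the remaining bits in this range arbitrarily, and complete by the fold conditions.
\end{proof}

\subsection{Reduction when $k$ is not divisible by 4}

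Here $m\ge5$ is odd. For $c\in\Z_4$, let $s_c$ be the row with $T_{m-4}$ in the slots $\{i,i+1\}$ with $i\equiv c\pmod 4$, and with $T_2$ in the slots with $i\equiv c+2\pmod 4$. It satisfies (W1), and it can serve as row $r$ whenever $r\equiv c\pmod 2$. It exchanges the bits in the first kind of slot, and lets the others go straight down. The trajectory of a bit through a sequence of such rows is a \emph{strand}, and we name it by its starting position. Replacing a twist $T_2$ by a lock forces the two strands passing through it to carry different bits.

Writing sequences of rows from top to bottom, define
\[
h=(s_{c+2}\,s_{c+1})^3,\qquad w=s_c\,s_{c+1}\,s_{c+2}\,s_{c+3},\qquad \Sigma_c=h\,(h\,w^3)^n.
\]
The sequence $\Sigma_c$ has $18n+6$ rows, whose subscripts alternate in parity.

\begin{lemma}\label{lem:switch}
Every strand leaves $\Sigma_c$ at its starting position. If $i\equiv c$ and $i'\equiv c+1$ or $c+2\pmod 4$, then the strands $i$ and $i'$ pass through a common twist $T_2$, in row $18t+7$ or $18t+11$ of $\Sigma_c$ for some $0\le t<n$.
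\end{lemma}
\begin{proof}
Let $i\equiv c\pmod 4$. Throughout $h$, the strand at $i$ stays in place, and the strands $A,B,C$ at $i+1,i+2,i+3$ take the successive orders
\[
ABC\to ACB\to CAB\to CBA\to BCA\to BAC\to ABC.
\]
So $h$ returns every strand to its place. Its first and fifth rows have $T_2$ in the slot $\{i,i+1\}$, where the strand at $i$ meets $A$ and $B$, respectively.

The sequence $w$ moves the positions congruent to $c,c+1,c+2,c+3$ by $+4,-2,-1,-1$, respectively. Hence $w^3$ moves the positions congruent to $c$ by $+12$, and all others by $-4$. Both shifts vanish modulo $4n$ after $n$ repetitions.

After $t$ repetitions, the offset from strand $i$ to strand $i'$ is $i'-i-16t$. As $n$ is odd, $16t$ ranges over all multiples of 4 modulo $4n$. So this offset is 1 or 2 for some $0\le t<n$, and the two strands meet in the next copy of $h$.
\end{proof}

\paragraph{Construction.} Number the variables and the clauses of $I$ from 0, and put $n=8\mu+2\nu+1$. Clause $j$ owns the positions $16j,\dots,16j+15$. Variable $i$ is assigned the position $\pi_i=16\mu+4i+1$.

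The \emph{clause row} $R$ is obtained from $s_1$ as follows. For each clause $j$, the positions $16j+3,\dots,16j+12$ carry $T_2,T_{m-4},T_2,T_{m-4},T_2$ in $s_1$. Replace these five twists by a reflecting brick, a twist $T_{m-4}$, and a second reflecting brick. This preserves (W1), since a reflecting brick has weight 2.

For each clause $j=(i_1,i_2,i_3)$, use Lemma~\ref{lem:switch} to place three locks:
\begin{itemize}
\item in $\Sigma_1$, between the strands $\pi_{i_1}$ and $16j+10$;
\item in $\Sigma_1$, between the strands $\pi_{i_2}$ and $16j+11$;
\item in $\Sigma_2$, between the strands $\pi_{i_3}+1$ and $16j+12$.
\end{itemize}
Let $W$ be the sequence $\Sigma_1\,R\,\Sigma_2$ with these locks. The inner rows of $G(I)$ are those of $W$, then a single row $s_0$, and then the rows of $W$ in reverse order. The subscripts alternate in parity, starting with an odd one, and $H=72n+28$. Condition (W2) follows from the row numbers in Lemma~\ref{lem:switch}. So $G(I)$ is a wall.

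\begin{lemma}\label{lem:odd-sound}
If $G(I)$ has a perfect matching cut, then $I$ is satisfiable.
\end{lemma}
\begin{proof}
Take a valuation, and let $u$ and $v$ be the bits just above and just below the first copy of $R$. Set $\xi_i=u_{\pi_i}$. The slot $\{\pi_i,\pi_i+1\}$ of $R$ exchanges its bits, so $v_{\pi_i+1}=\xi_i$.

The second reflecting brick of the clause $j=(i_1,i_2,i_3)$ occupies the positions $16j+9,\dots,16j+12$. It has top values $(\alpha,\beta,\bar\alpha,\bar\beta)$ and bottom values $(\gamma,\delta,\bar\gamma,\bar\delta)$. The three locks and the equation $\alpha-\beta=\gamma-\delta$ give
\begin{equation}\label{eq:clause}
\beta=1-\xi_{i_1},\qquad\alpha=\xi_{i_2},\qquad\delta=\xi_{i_3},\qquad\gamma=\xi_{i_1}+\xi_{i_2}+\xi_{i_3}-1.
\end{equation}
Since $\gamma\in\{0,1\}$, the clause is satisfied.
\end{proof}

\begin{lemma}\label{lem:odd-complete}
If $I$ is satisfiable, then $G(I)$ has a perfect matching cut.
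\end{lemma}
\begin{proof}
Let $\xi$ satisfy $I$. We first define the bits $u$ and $v$ above and below the first copy of $R$. We want $v$ to be left essentially unchanged by the middle row $s_0$, so that the lower half of the wall can mirror the upper half.

For a clause $j$, define the bits $\alpha,\beta,\gamma,\delta$ by~\eqref{eq:clause}. At the positions $16j+o$, use the following values.
\[
\setlength{\arraycolsep}{4.5pt}
\begin{array}{c|c|cc|cccc|cc|cccc|cc|c}
o&0&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15\\\hline
u&\bar\gamma&0&\bar\gamma&\bar\gamma&\gamma&\gamma&\bar\gamma&\gamma&\bar\alpha&\alpha&\beta&\bar\alpha&\bar\beta&0&\bar\delta&\bar\beta\\
v&\bar\gamma&\bar\gamma&0&\bar\gamma&\gamma&\gamma&\bar\gamma&\bar\alpha&\gamma&\gamma&\delta&\bar\gamma&\bar\delta&\bar\delta&0&\bar\beta
\end{array}
\]
The vertical lines separate the bricks of $R$, and each brick admits its values. At the positions from $16\mu$ to $2n-1$, set $u_{\pi_i}=\xi_i$ for each variable $i$, and $u=0$ elsewhere. The fold conditions~\eqref{eq:fold} now determine $u$ at the positions $-1,\dots,-2n$. Outside the clause positions, $R$ agrees with $s_1$, which determines the rest of $v$.

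By Lemma~\ref{lem:switch}, we can carry $u$ through $\Sigma_1$ and $v$ through $\Sigma_2$. All locks are satisfied by~\eqref{eq:clause}. This gives values to all the layers above the middle row.

The middle row exchanges the positions $4l$ and $4l+1$, for every $l$. For $0\le4l<2n-2=16\mu+4\nu$, inspection of the table and of the variable positions gives
\[
v_{4l}=v_{4l+1}\qquad\text{and}\qquad u_{4l}=u_{4l+3}.
\]
For the same $l$, the fold conditions give $u_{-4l-2}=\bar u_{4l}$ and $u_{-4l-4}=\bar u_{4l+3}$. It follows that
\[
v_{-4l-4}=u_{-4l-4}=u_{-4l-2}=v_{-4l-3}.
\]
So the only effect of the middle row on $v$ is to exchange its entries at $2n-2$ and $2n-1$.

Trace these two entries upwards. They come from the positions $2n-2$ and $2n$ of layer~0, and they meet only twists on the way. The bits admitted by each brick are unchanged when its top and bottom are exchanged. We can therefore give the lower half of the wall the mirror image of the bits in the upper half, except that the bits on these two trajectories are exchanged.

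Layer $H-1$ then carries $u$ with its entries at $2n-2$ and $2n$ exchanged. The only fold condition involving either entry is $u_{2n-2}\ne u_{2n}$, which is~\eqref{eq:fold} for $j=n-1$, and it still holds. We have built a valuation, and Lemma~\ref{lem:valuation} applies.
\end{proof}

\subsection{Putting things together}

In both reductions, $n$ and $H$ are $O(\nu+\mu)$, and the bricks have bounded size since $k$ is fixed. So $G(I)$ has $O((\nu+\mu)^2)$ vertices. By Lemma~\ref{lem:wall}, it is a cyclically 4-edge-connected Barnette graph with face lengths in $\cL_k$. By Lemmas~\ref{lem:even}, \ref{lem:odd-sound} and~\ref{lem:odd-complete}, it has a perfect matching cut exactly when $I$ is satisfiable. As \PMC{} belongs to NP, it is NP-complete in this class, and it has no $2^{o(\sqrt N)}$-time algorithm there under the ETH. The case $k=8$, together with Lemma~\ref{lem:seven}, is Theorem~\ref{thm:threshold}.

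Now let $\cL$ be as in the first item of Theorem~\ref{thm:dichotomy}. If $\cL$ contains some $k\ge10$ not divisible by~4, then it contains $\cL_k=\{4,k\}$. Otherwise it contains $6$ and some $k\ge8$ divisible by~4, so it contains $\cL_k=\{4,6,k\}$. This proves the first item.

For any other $\cL$, there are three possibilities. If $4\notin\cL$, the class is empty by Euler's formula. If $\cL\subseteq\{4,6\}$, Lemma~\ref{lem:seven} applies. If all members of $\cL$ are divisible by 4, every instance is positive by Lemma~\ref{lem:four}. This completes the proof of Theorem~\ref{thm:dichotomy}.\qed

\end{document}
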